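\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathrm P}
\newcommand{\E}{\mathsf E}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathfrak D}
\newcommand{\U}{\mathfrak U}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\n}{\mathbf n}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\title{Local limit theorem for escapes from repelling equilibria:\\ arbitrary Jordan structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the exit of a diffusion with small noise $\e$ from a neighborhood of a repelling equilibrium with arbitrary linearization. We show that the joint law of the exit time and exit point is that of a deterministic orbit with a Gaussian starting point, up to an error polynomial in $\e$. The approximation holds for densities, so it also applies to rare events. For a Jordan block of dimension $d$, we find a nondegenerate scaling limit in total variation, in which the exit point fluctuates on the scales $|\log\e|^{-2},|\log\e|^{-4},\dots,|\log\e|^{-2(d-1)}$. We also show that exits along the invariant manifold of dimension $j$ have probability of order $|\log\e|^{-j(j-1)}$, and we compute their limiting distribution.
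\end{abstract}

\section{Introduction}

A diffusion started at an unstable equilibrium of its drift escapes in a time logarithmic in the noise magnitude $\e$. Large deviation theory \cite{FW} does not distinguish between the possible escape routes, since all outgoing orbits have zero cost. Finer information on the exit law is needed, for example, in the study of noisy heteroclinic networks \cite{Bak11,BCP}.

The leading order of the exit time and the concentration of the exit point near the most unstable directions were established by Kifer \cite{Kif} and Eizenberg \cite{Eiz}. Scaling limits for a simple leading eigenvalue were found by Day \cite{Day} and Bakhtin \cite{Bak08,Bak11}. For a single Jordan block with eigenvalue $\lambda>0$, Buterakos \cite{But} treated the exit time under linear drift, and Bakhtin and Pajor-Gyulai \cite{BPG} treated the nonlinear problem. With $\ell=\log\e^{-1}$, the main theorem of \cite{BPG} identifies the limit of $\tau-\lambda^{-1}(\ell-(d-1)\log\ell)$, where $\tau$ is the exit time, and expands the exit point as
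\begin{equation}\label{eq:BPG}
q_\pm+\Big(\frac1\ell+\frac{(d-1)\log\ell+\eta}{\ell^2}\Big)h_1^\pm+\frac{h_2^\pm}{\ell^2}+o_\Pp(\ell^{-2}).
\end{equation}
Here $q_\pm,h_1^\pm,h_2^\pm$ are deterministic and $\eta$ is a scalar random variable. This describes typical exits, with logarithmic accuracy, and it detects randomness in one of the $d-1$ boundary directions.

For rare exits, the closest results are those of Bakhtin and Chen. They obtained sharp polynomial asymptotics for long exit times \cite{BC1}, confirming in their setting a conjecture of Mikami \cite{Mik}, and for atypical exit locations \cite{BC2}. They assume real simple eigenvalues and a $C^5$ linearization, which rules out Jordan blocks, rotation, and resonant nonlinearities. In \cite{BC2} they ask for a PDE approach and leave the joint law of exit time and location for future work.

In this paper we determine the joint law for every equilibrium whose eigenvalues have positive real parts, with $C^2$ coefficients. Let $(S^t)$ be the flow of the drift and $X_\e$ the diffusion. The exit time and location are encoded in the single vector
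\begin{equation}\label{eq:Z}
Z_\e=\e^{-1}S^{-\tau}X_\e(\tau).
\end{equation}
We prove that its density is Gaussian up to a pointwise error polynomial in $\e$. This yields an approximation in total variation, an approximation with small \emph{relative} error that is uniform over Borel subsets of the boundary, and Mikami's exponent for all such equilibria.

Under the assumptions of \cite{BPG}, we improve \eqref{eq:BPG} in three ways. First, we represent the exit time and location with error $O_\Pp(\e^\kappa)$ for every $\kappa<1$. Second, we find the fluctuations in all boundary directions. They have sizes $\ell^{-2},\ell^{-4},\dots,\ell^{-2(d-1)}$, and their joint law with the exit time converges in total variation to a law with a positive density. Third, for starting points within $O(\e)$ of the equilibrium, we find the exit law away from $q_\pm$. As in \cite{BC2}, it is organized by a flag of invariant manifolds, but here the probabilities decay only as $\ell^{-j(j-1)}$, $j=2,\dots,d$.

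Section~\ref{sec:setting} contains the assumptions and the main results. In Section~\ref{sec:main} we state the local limit theorem and derive the main results from it. Its proof, based on an analysis of the killed process, is in Section~\ref{sec:killed}.

\section{Setting and main results}\label{sec:setting}

Let $\D\subset\R^d$ be a bounded domain containing $0$, and consider
\[
dX_\e(t)=b(X_\e(t))\,dt+\e\sigma(X_\e(t))\,dW(t),\qquad X_\e(0)=\e\xi_\e,
\]
up to the time $\tau=\inf\{t\ge0:X_\e(t)\notin\D\}$. Here $W$ is a standard $d$-dimensional Brownian motion independent of the $\xi_\e$. The coefficients $b$ and $\sigma$ are $C^2$ near $\bar\D$, and $a=\sigma\sigma^T$ is positive definite there. We assume:
\begin{enumerate}[(I)]
\item $b(0)=0$, and the eigenvalues of $A=Db(0)$ have real parts $\lambda_1\ge\dots\ge\lambda_d>0$.
\item The flow of $b$ satisfies $S^{-t}\D\subset\D$ for $t\ge0$, and $S^{-t}x\to0$ as $t\to\infty$ for every $x\in\bar\D$.
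\end{enumerate}
Let $\Gamma$ be the set of $y\in\partial\D$ near which $\partial\D$ is a $C^2$ hypersurface with $\D$ on one side, and at which
\[
\beta(y)=\langle b(y),\n(y)\rangle>0,
\]
where $\n$ is the outer unit normal. No regularity is required of the rest of the boundary.

For $x\in\D\setminus\{0\}$, let $T(x)=\inf\{t>0:S^tx\notin\D\}$ and $\pi(x)=S^{T(x)}x$. For other $x$, both take a cemetery value. We define
\[
N=\int_0^\infty e^{-As}\sigma(0)\,dW(s),\qquad \chi_\e=\xi_\e+N,\qquad T_\e=T(\e\chi_\e),\qquad\pi_\e=\pi(\e\chi_\e).
\]
The vector $N$ is centered Gaussian with covariance $\Sigma=\int_0^\infty e^{-As}a(0)e^{-A^Ts}ds$, and we denote its density by $\varphi$. We also set
\[
\ell=\log\e^{-1},\qquad\kappa_*=\min\{1,2\lambda_d/\lambda_1\}.
\]
All estimates are for sufficiently small $\e$. The letters $c,C$ denote positive constants that may depend on the system and on the fixed parameters of a statement. We write $\asymp$ for two-sided bounds with such constants, and $O_\Pp(\e^\kappa)$ for $\e^\kappa$ times a tight family.

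\begin{theorem}\label{thm:general}
Assume (I) and (II). Fix a compact set $\Gamma_0\subset\Gamma$ and numbers $\kappa\in(0,\kappa_*)$, $R>0$.
\begin{enumerate}[(a)]
\item If $(\xi_\e)$ is tight, then the vector \eqref{eq:Z} satisfies $Z_\e=\chi_\e+O_\Pp(\e^\theta)$ for every $\theta\in(0,\lambda_d/\lambda_1)$.
\item For all Borel sets $E\subset(0,\infty)\times\Gamma_0$,
\[
\big|\Pp\{(\tau,X_\e(\tau))\in E\}-\Pp\{(T_\e,\pi_\e)\in E\}\big|\le C\e^\kappa+\Pp\{|\xi_\e|>\ell\}.
\]
\item If $|\xi_\e|\le R$, then, uniformly over $t\in[0,R\ell]$ and all Borel sets $E\subset\Gamma_0$,
\[
\Pp\{\tau>t,\ X_\e(\tau)\in E\}=(1+O(\e^\kappa))\,\Pp\{T_\e>t,\ \pi_\e\in E\}.
\]
\item If $|\xi_\e|\le R$ and $s_1(t),\dots,s_d(t)$ are the singular values of $e^{-At}$, then
\[
\Pp\{\tau>t\}\asymp\prod_{i=1}^d\min\{1,s_i(t)/\e\},\qquad t\in[0,R\ell].
\]
In particular, for every $r>0$,
\begin{equation}\label{eq:mikami}
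\lim_{\e\downarrow0}\frac{\log\Pp\{\tau>r\ell/\lambda_1\}}{\log\e}=\sum_{i=1}^d\Big(\frac{r\lambda_i}{\lambda_1}-1\Big)_+.
\end{equation}
\end{enumerate}
\end{theorem}

Our second result concerns the situation of \cite{BPG}:
\begin{enumerate}
\item[(III)] $A=\lambda I+A_0$, where $A_0e_1=0$ and $A_0e_i=e_{i-1}$ for $i=2,\dots,d$.
\end{enumerate}
In this case $\kappa_*=1$, and $f(x)=\lim_{t\to\infty}e^{At}S^{-t}x$ is a $C^2$ diffeomorphism near $\bar\D$ that linearizes the flow, see Lemma~\ref{lem:flow}. We denote coordinates by superscripts and identify $\R^j$ with the span of $e_1,\dots,e_j$. The sets $\M_j=f^{-1}(\R^j)$, $j=0,\dots,d$, form a flag of invariant manifolds. The two orbits in $\M_1$ issuing from $0$ leave $\D$ at points $q_\pm$, and $f(q_\pm)=r_\pm e_1$ with $r_-<0<r_+$. We assume:
\begin{enumerate}
\item[(IV)] $q_+,q_-\in\Gamma$.
\end{enumerate}

Let $m=d-1$ and $t_\e=\lambda^{-1}(\ell-m\log\ell)$. Put $w_i=f^{(i+1)}/f^{(1)}$, so that $w_0=1$. By (IV), $(w_1,\dots,w_m)$ is a $C^2$ chart on $\partial\D$ centered at either of $q_\pm$. We rescale this chart by the deterministic affine map
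\begin{equation}\label{eq:V}
V^\e_k(y)=t_\e^k\sum_{i=0}^k\binom{m-i}{k-i}\frac{(-t_\e)^i}{i!}\,w_i(y),\qquad k=1,\dots,m,
\end{equation}
setting $V^\e=0$ where $f^{(1)}=0$. The map is triangular, and its $k$th diagonal entry has order $\ell^{2k}$. To describe the limit, define for $\pm z^{(d)}>0$
\[
\rho(z)=\frac1\lambda\log\frac{m!\,\lambda^m r_\pm}{z^{(d)}},\qquad
V_k(z)=\frac{m!}{(m-k)!}\,\frac{(e^{\rho(z)A_0}z)^{(d-k)}}{z^{(d)}}.
\]
Finally, for Borel $E\subset\Gamma$ and $j=1,\dots,d$, let
\[
\nu_j(E)=j\lambda\,\mathrm{vol}_j\{e^{-As}f(y):\ s>0,\ y\in E\cap\M_j\}.
\]
Since $b$ is tangent to $\M_j$ and transversal to $\Gamma$, the set $\Gamma\cap\M_j$ is a manifold of dimension $j-1$, and $\nu_j$ is equivalent to the volume on it.

\begin{theorem}\label{thm:jordan}
Assume (I)--(IV), and let $\xi_\e\to\xi_0$ in probability. Let $\chi=\xi_0+N$, and let $\varphi_0(z)=\E\varphi(z-\xi_0)$ be its density.
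\begin{enumerate}[(a)]
\item For every $\kappa<1$, we have $\tau=T_\e+O_\Pp(\e^\kappa)$ and $X_\e(\tau)=\pi_\e+O_\Pp(\e^\kappa)$.
\item On $\{\pm\chi^{(d)}>0\}$, we have $X_\e(\tau)\to q_\pm$ in probability. Moreover,
\[
\Big(\sgn f^{(1)}(X_\e(\tau)),\ \tau-t_\e,\ V^\e(X_\e(\tau))\Big)\longrightarrow\Big(\sgn\chi^{(d)},\ \rho(\chi),\ V(\chi)\Big)
\]
in probability, and the laws converge in total variation. The limit has a positive continuous density on $\{-1,1\}\times\R^d$.
\item Suppose also that $|\xi_\e|\le R$ for some constant $R$. Then, for $j=1,\dots,d$ and every continuous function $F$ on $\partial\D$ with compact support in $\Gamma\setminus\M_{j-1}$,
\begin{equation}\label{eq:rare}
\lim_{\e\downarrow0}\ell^{j(j-1)}\,\E F(X_\e(\tau))=\int_{\Gamma\cap\M_j}F(y)\,\frac{c_j^\pm}{|f^{(j)}(y)|^j}\,\nu_j(dy).
\end{equation}
Here $\pm$ is the sign of $(-1)^{j-1}f^{(j)}(y)$, and
\[
c_j^\pm=\lambda^{j(j-1)-1}\Big(\frac{(j-1)!}{(d-j)!}\Big)^j\ \prod_{i=0}^{j-1}\frac{(d-j+i)!}{i!}\ \int_0^\infty\!\!\int_{\R^{d-j}}s^{j-1}\varphi_0(z',\pm s,0,\dots,0)\,dz'\,ds>0.
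\]
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}
\item The expansions of \cite{BPG} are contained in Theorem~\ref{thm:jordan}(b). Indeed, inverting \eqref{eq:V} at the exit point gives
\[
w_1=\frac m{t_\e}-\frac{V_1^\e}{t_\e^2},\qquad w_2=\frac{m(m-1)}{t_\e^2}+O_\Pp(\ell^{-3}),\qquad w_k=O_\Pp(\ell^{-k}).
\]
Taylor's formula for the inverse chart then yields \eqref{eq:BPG} with $\eta=-\lambda V_1(\chi)/m$ if $d\ge2$. The variables $V_2,\dots,V_m$ are not visible at that precision. With them, the exit data asymptotically determine all $d$ coordinates of $\chi$.

\item Suppose $\Gamma=\partial\D$. Then we may take $\Gamma_0=\partial\D$, so Theorem~\ref{thm:general}(b) bounds the full total variation distance and (c) gives an asymptotic equivalent of $\Pp\{\tau>t\}$. For a Jordan block with $d\ge2$, \eqref{eq:rare} shows that the exit avoids a small fixed neighborhood of $\{q_+,q_-\}$ with probability of order $\ell^{-2}$.

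\item The exponent $\kappa$ in Theorem~\ref{thm:general} cannot exceed $1$ in general. Take $b(x)=x+x^2$, $\sigma=1$, $\D=(-\frac12,\frac12)$ and $\xi_\e=0$. The scale function gives $\Pp\{X_\e(\tau)=\frac12\}=\frac12+\frac{\e}{3\sqrt\pi}+O(\e^2)$, whereas $\Pp\{\pi_\e=\frac12\}=\frac12$. We do not claim that $\kappa_*$ is optimal when $\kappa_*<1$.

\item The exponent in \eqref{eq:mikami} is the one conjectured in \cite{Mik} and obtained in \cite{BC1} for smoothly linearizable systems with real simple spectrum. We do not treat equilibria with stable directions. In their spectral setting, \cite{BC1,BC2} allow a $C^1$ boundary, noise that degenerates away from $0$, and some unbounded $\xi_\e$. Our statements on rare events do not cover these extensions.
\end{enumerate}

\section{Proofs of Theorems \ref{thm:general} and \ref{thm:jordan}}\label{sec:main}

The argument has two parts: (i) comparing $Z_\e$ with $\chi_\e$, both pathwise and at the level of densities; (ii) computing the image of the law of $\e\chi_\e$ under $(T,\pi)$. We first record the properties of the flow that we need. Fix $0<\mu<\lambda_d$ and $\Lambda>\lambda_1$, as close to $\lambda_d$ and $\lambda_1$ as required below, and set
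\[
\omega=\tr A,\qquad J_t(y)=\det DS^{-t}(y),\qquad z_t(y)=\e^{-1}S^{-t}y.
\]

\begin{lemma}\label{lem:flow}
For $t\ge0$, the maps $S^{-t}$ and $DS^{-t}$ on $\bar\D$, their derivatives, and their Lipschitz constants are all bounded by $Ce^{-\mu t}$. Also,
\begin{equation}\label{eq:flow}
|y|\le Ce^{\Lambda t}|S^{-t}y|,\qquad J_t(y)\asymp e^{-\omega t},\qquad y\in\bar\D,
\end{equation}
and $\log J_t(y)$ is uniformly Lipschitz in $(t,y)$. Under (III), $f$ is a $C^2$ diffeomorphism near $\bar\D$, with $f(0)=0$, $Df(0)=I$ and $f\circ S^{-t}=e^{-At}f$.
\end{lemma}

\begin{proof}
There is an inner product in which the numerical range of $A$ on real unit vectors lies in $(\mu,\Lambda)$. The same holds for $Db(x)$ when $x$ is in the closure of a small ball $\U$ of this inner product centered at $0$. Thus $\U$ is backward invariant, and there $|DS^{-t}|\le Ce^{-\mu t}$ and the first inequality of \eqref{eq:flow} holds. The second variational equation gives
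\[
|D^2S^{-t}|\le C\int_0^te^{-\mu(t-s)}e^{-2\mu s}ds\le Ce^{-\mu t}
\]
on $\U$, and convexity gives the Lipschitz bounds. By (II) and compactness, some $S^{-t_0}$ maps a neighborhood of $\bar\D$ into $\U$, so these bounds extend to a neighborhood of $\bar\D$. The claims on $J_t$ follow from $\log J_t(y)=-\int_0^t\tr Db(S^{-s}y)\,ds$.

The linearization is the one used in \cite{Eiz,BPG}. With $b_2(x)=b(x)-Ax$, we have
\[
f(x)=x-\int_0^\infty e^{As}b_2(S^{-s}x)\,ds.
\]
The $C^2$ norm of $b_2\circ S^{-s}$ is $O(e^{-2\mu s})$, so the integral converges in $C^2$ once $2\mu>\lambda$. The three identities follow from the definition. They show that $f$ is a diffeomorphism near $0$, and hence near $\bar\D$.
\end{proof}

If $y\in\Gamma$, then $S^{-t}y\in\D$ for all $t>0$. Therefore $(t,y)\mapsto z_t(y)$ is injective on $(0,\infty)\times\Gamma$, with inverse $z\mapsto(T(\e z),\pi(\e z))$. Its Jacobian with respect to $dt\,dy$, where $dy$ is the surface measure, is $\e^{-d}J_t(y)\beta(y)$. Given $\xi_\e=\xi$, the pair $(T_\e,\pi_\e)$ thus has the density
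\[
K^0_\e(t,y)=\beta(y)\,\e^{-d}J_t(y)\,\varphi(z_t(y)-\xi)\qquad\text{on }(0,\infty)\times\Gamma.
\]
The following local limit theorem is proved in Section~\ref{sec:killed}.

\begin{theorem}\label{thm:llt}
Assume (I) and (II). Fix a compact set $\Gamma_0\subset\Gamma$, $\kappa\in(0,\kappa_*)$ and $\delta\in(0,1)$. Let $X_\e(0)=\e\xi$ with deterministic $|\xi|\le\ell$. Then $(\tau,X_\e(\tau))$ has a continuous density $K_\e$ on $(0,\infty)\times\Gamma$, and
\begin{equation}\label{eq:llt}
|K_\e(t,y)-K_\e^0(t,y)|\le C\e^\kappa e^{\delta t}\,\e^{-d}J_t(y)\,e^{-|z_t(y)-\xi|},\qquad t>0,\ y\in\Gamma_0.
\end{equation}
Moreover, the density $p_t$ of $X_\e(t)$ on the event $\{\tau>t\}$ satisfies
\begin{equation}\label{eq:pupper}
p_t(y)\le Ce^{C\e t}\,\e^{-d}J_t(y)\,e^{-|z_t(y)-\xi|},\qquad t\ge1,\ y\in\D.
\end{equation}
The constants do not depend on $\xi$.
\end{theorem}

After integration along an orbit, the error in \eqref{eq:llt} becomes a relative one.

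\begin{corollary}\label{cor:orbit}
For every $\kappa<\kappa_*$, uniformly over $|\xi|\le R$, $t\in[0,R\ell]$ and $y\in\Gamma_0$,
\[
\int_t^\infty K_\e(s,y)\,ds=(1+O(\e^\kappa))\int_t^\infty K^0_\e(s,y)\,ds.
\]
\end{corollary}

\begin{proof}
Let $t_*$ be the first $s\ge t$ with $|z_s(y)|\le1$. By Lemma~\ref{lem:flow}, we have $t_*\le C\ell$, and
\[
|z_s(y)|\le C\quad(s\ge t_*),\qquad|z_s(y)|\ge ce^{\mu(t_*-s)}\quad(t\le s<t_*).
\]
Hence, for $\delta<\omega$,
\[
\int_t^\infty e^{\delta s}J_s(y)e^{-|z_s(y)-\xi|}ds\le Ce^{(\delta-\omega)t_*},\qquad
\int_t^\infty J_s(y)\varphi(z_s(y)-\xi)\,ds\ge ce^{-\omega t_*}.
\]
Apply \eqref{eq:llt} with an exponent $\kappa'\in(\kappa,\kappa_*)$ and with $\delta$ so small that $e^{\delta t_*}\le\e^{\kappa-\kappa'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We condition on $\xi_\e=\xi$ throughout.

(a) Let $Z(t)=\e^{-1}S^{-t}X_\e(t)$ for $t\le\tau$. Since $\partial_tS^{-t}+DS^{-t}\,b=0$, It\^o's formula and Lemma~\ref{lem:flow} give
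\[
Z(t)=\xi+\int_0^tDS^{-s}(X_\e(s))\,\sigma(X_\e(s))\,dW(s)+O(\e),
\]
with a deterministic bound on the last term. By Doob's inequality, $Z^*=\sup_{t\le\tau}|Z(t)|$ has $L^2$ norm at most $C(1+|\xi|)$. By \eqref{eq:flow}, $|X_\e(s\wedge\tau)|\le C\e e^{\Lambda s}Z^*$ for all $s$. Since $\D$ is bounded and $|X_\e(\tau)|\ge c$, we have, both for $s<\tau$ and for $s\ge\tau$,
\[
\big|\mathbf 1_{s<\tau}DS^{-s}(X_\e(s))\sigma(X_\e(s))-e^{-As}\sigma(0)\big|
\le Ce^{-\mu s}|X_\e(s\wedge\tau)|^\theta\le Ce^{(\theta\Lambda-\mu)s}(\e Z^*)^\theta.
\]
Choose $\mu$ and $\Lambda$ with $\theta\Lambda<\mu$. The It\^o isometry gives $\|Z_\e-\xi-N\|_{L^2}\le C\e^\theta(1+|\xi|)$.

(b) Let $|\xi|\le\ell$. We integrate \eqref{eq:llt} over $(0,\infty)\times\Gamma_0$ in the variable $z=z_t(y)$. Since $\e|z|\le Ce^{-\mu t}$, for $\delta<\mu$ the result is at most
\[
C\e^{\kappa-\delta/\mu}\int_{\R^d}|z|^{-\delta/\mu}e^{-|z-\xi|}dz\le C\e^{\kappa-\delta/\mu}.
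\]
This suffices, because $\kappa<\kappa_*$ and small $\delta>0$ are arbitrary.

(c) Integrate Corollary~\ref{cor:orbit} over $y\in E$.

(d) The ball $\U$ from Lemma~\ref{lem:flow} satisfies (II), and $b$ is transversal to its entire boundary. Applying (c) to $\U$, and \eqref{eq:pupper} to $\D$, we get
\begin{equation}\label{eq:sandwich}
c\int_{\e^{-1}S^{-t}\U}e^{-C|z|^2}dz\le\Pp\{\tau>t\}\le C\int_{\e^{-1}S^{-t}\D}e^{-|z|}dz.
\end{equation}
(For $t\le1$ the upper bound is trivial.) We now use Hartman's theorem \cite{Har}, see also \cite[Section 2.8]{Per}: if all eigenvalues of a $C^2$ vector field at an equilibrium have positive real parts, then its flow is locally conjugate to the linearized flow by a $C^1$ diffeomorphism $\hat f$. As in Lemma~\ref{lem:flow}, $\hat f$ extends along the flow to a neighborhood of $\bar\D$. Thus $|\hat f(x)|\asymp|x|$ and $|\det D\hat f|\asymp1$ on $\bar\D$.

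Substitute $v=\hat f(\e z)/\e$ in \eqref{eq:sandwich}. The domains become $\e^{-1}e^{-At}\hat f(\U)$ and $\e^{-1}e^{-At}\hat f(\D)$. Each lies between two centered rectangular boxes with sides comparable to $s_i(t)/\e$, $i=1,\dots,d$. Both integrals are therefore comparable to $\prod_i\min\{1,s_i(t)/\e\}$. By the Jordan decomposition, $s_i(t)=e^{-\lambda_it+O(\log t)}$ in a suitable order, and \eqref{eq:mikami} follows.
\end{proof}

For the rest of this section we assume (III) and (IV). We associate with $z\in\R^d$ the polynomial $P_z(s)=\sum_{i=0}^mz^{(i+1)}s^i/i!$. The nilpotent part of the flow then acts by translation:
\begin{equation}\label{eq:shift}
P_{e^{tA_0}z}(s)=P_z(s+t).
\end{equation}
Note also that the density $\varphi_\e(z)=\E\varphi(z-\xi_\e)$ of $\chi_\e$ converges to $\varphi_0$ uniformly and in $L^1$.

\begin{lemma}\label{lem:C1}
In $C^1$ on compact subsets of $\{\pm z^{(d)}>0\}$, we have $\pi(\e z)\to q_\pm$ and
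\[
\Psi_\e(z):=\big(T(\e z)-t_\e,\ V^\e(\pi(\e z))\big)\longrightarrow\Psi(z):=(\rho(z),V(z)).
\]
The map $\Psi$ is a diffeomorphism of each of these two half-spaces onto $\R^d$.
\end{lemma}

\begin{proof}
All convergences below are locally in $C^1$. Let $v=f(\e z)/\e$, so that $v\to z$. Since $\e e^{\lambda t_\e}=\ell^{-m}$,
\[
Y_\e(z,r):=\e e^{A(t_\e+r)}v\longrightarrow\frac{e^{\lambda r}z^{(d)}}{m!\,\lambda^m}\,e_1.
\]
By (IV), the limit crosses the hypersurface $f(\Gamma)$ transversally at $r=\rho(z)$, at the point $r_\pm e_1$. The implicit function theorem provides $r_\e(z)\to\rho(z)$ and $y_\e(z)\in\Gamma$ with $y_\e(z)\to q_\pm$ and $f(y_\e)=Y_\e(z,r_\e)$. Since $f$ is injective, $S^{-(t_\e+r_\e)}y_\e=\e z$. Hence $T(\e z)=t_\e+r_\e$ and $\pi(\e z)=y_\e$.

Write $t=t_\e$, $r=r_\e$, $Y=f(y_\e)$ and $V_0^\e=V_0=1$. By \eqref{eq:V}, the binomial formula and \eqref{eq:shift},
\[
\sum_{k=0}^mV_k^\e(y_\e)s^{m-k}=(t+s)^m\,\frac{P_Y\big(-t^2/(t+s)\big)}{P_Y(0)}
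=\frac{(1+s/t)^m\,P_v\big(r+\frac{s}{1+s/t}\big)}{t^{-m}P_v(t+r)}.
\]
The right side is a polynomial in $s$. Its coefficients are rational functions of $(1/t,r,v)$, regular at $1/t=0$ when $v^{(d)}\ne0$. It therefore converges to $m!\,P_z(\rho(z)+s)/z^{(d)}$, which equals $\sum_kV_k(z)s^{m-k}$.

Finally, $\rho$ is a diffeomorphism of each half-line $\pm z^{(d)}>0$ onto $\R$. For fixed $z^{(d)}$, the map $V$ is an invertible affine function of the other coordinates.
\end{proof}

The next lemma is the Gaussian computation behind \eqref{eq:rare}.

\begin{lemma}\label{lem:green}
Let $|\xi_\e|\le R$, and let $H$ be continuous with compact support in $\R^d\setminus\R^{j-1}$. Then, with $\pm$ the sign of $(-1)^{j-1}Y^{(j)}$,
\[
\ell^{j(j-1)}\int_0^\infty\E H(\e e^{At}\chi_\e)\,dt\longrightarrow\int_{\R^j}H(Y)\,\frac{c_j^\pm}{|Y^{(j)}|^j}\,dY.
\]
\end{lemma}

\begin{proof}
We have $\varphi_\e(z)\le Ce^{-c|z|^2}$. For any fixed $t_1\ge1$, the times $t\le t_1$ contribute $O(e^{-c/\e^2})$, so we consider only $t>t_1$.

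Let $n=d-j$ and $Y=\e e^{At}z$. Split $z=(z',z'')$ after the first $n$ coordinates and $Y=(Y',Y'')$ after the first $j$ coordinates. Define
\[
u=\e^{-1}e^{-\lambda t}t^{j-1-n},\qquad\hat z^{(i)}=t^{i-n-1}z^{(i)},\qquad\hat Y^{(i)}=u\,t^{i-j}Y^{(i)}.
\]
Then the relation between $z$ and $Y$ becomes $\hat Y=e^{A_0}\hat z$, which involves neither $\e$ nor $t$.

Let $B$ be the upper right $j\times j$ block of $e^{A_0}$. If $\hat z'=0$, then $P_{\hat z}(s)=s^nQ(s)$ with $\deg Q<j$, and $B\hat z''$ lists the derivatives of orders $0,\dots,j-1$ of $(1+s)^nQ(1+s)$ at $s=0$. On polynomials of degree less than $j$, translation and multiplication by $(1+s)^n$ modulo $s^j$ both have determinant one. Moreover, $Q(s)=(s-1)^{j-1}/(j-1)!$ gives $B\hat z''=e_j$. Hence
\[
\det B=\prod_{i=0}^{j-1}\frac{i!}{(n+i)!},\qquad\varkappa:=(B^{-1}e_j)^{(1)}=(-1)^{j-1}\frac{n!}{(j-1)!}.
\]
For fixed $t$ we may thus use $(z',Y')$ as variables, and
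\[
dz=(\det B)^{-1}u^jt^{-j(j-1)}\,dz'\,dY'.
\]
Since $\hat z'=O(|z'|/t)$ and $\hat Y'=uY^{(j)}e_j+O(u|Y'|/t)$, solving for $\hat z''$ and $\hat Y''$ gives
\begin{equation}\label{eq:hermite}
z=(z',\varkappa uY^{(j)},0,\dots,0)+O\Big(\frac{|z'|+u|Y'|}{t}\Big),\qquad Y''=O\Big(\frac{|z'|+u|Y'|}{ut}\Big).
\end{equation}

For $t_1$ large, we can also replace $t$ by $u$, with $|dt|=du/\big(u(\lambda+O(1/t))\big)$. The quantity under study becomes
\[
\frac1{\det B}\iiint\Big(\frac\ell t\Big)^{j(j-1)}\frac{u^{j-1}}{\lambda+O(1/t)}\,H(Y)\,\varphi_\e(z)\,du\,dz'\,dY',
\]
where the range of $u$ increases to $(0,\infty)$. For fixed $(u,z',Y')$ we have $\ell/t\to\lambda$. By \eqref{eq:hermite}, the integrand converges to
\[
\lambda^{j(j-1)-1}u^{j-1}H(Y',0)\,\varphi_0(z',\varkappa uY^{(j)},0,\dots,0).
\]
The substitution $s=|\varkappa Y^{(j)}|u$ turns the resulting integral into the claimed limit.

It remains to dominate the integrand. On the support of $H$ we have $|Y|\le C$, and either $|Y^{(j)}|\ge c$ or $|Y''|\ge c$. If $t_1$ is large, the first or the second relation in \eqref{eq:hermite}, respectively, implies $u\le C|z|$. Also, $\ell/t\le C(1+|\log u|)$ by the definition of $u$. The integrand is therefore bounded by the integrable function
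\[
C(1+|\log u|)^{j(j-1)}u^{j-1}e^{-c(u^2+|z'|^2)}\mathbf 1_{|Y'|\le C}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jordan}]
(a) By Theorem~\ref{thm:general}(a), $Z_\e=\chi_\e+O_\Pp(\e^\kappa)$. Both vectors converge to $\chi$ in probability, and $\chi^{(d)}\ne0$ almost surely. With probability arbitrarily close to one, they therefore both lie in one of two fixed compact convex sets $\mathcal B_\pm\subset\{\pm z^{(d)}>0\}$.

On this event, $\pi(\e Z_\e)\in\Gamma$ by Lemma~\ref{lem:C1}, so the orbit of $\e Z_\e$ leaves $\bar\D$ immediately after time $T(\e Z_\e)$. The same orbit stays in $\bar\D$ up to time $\tau$, when it is at $X_\e(\tau)\in\partial\D$. Hence
\[
(\tau,X_\e(\tau))=(T(\e Z_\e),\pi(\e Z_\e)).
\]
By Lemma~\ref{lem:C1}, the maps $z\mapsto(T(\e z),\pi(\e z))$ are Lipschitz on $\mathcal B_\pm$ uniformly in $\e$. This proves (a).

(b) The same identity and Lemma~\ref{lem:C1} give the convergence in probability. The claim on the limiting density holds because $\Psi$ is a diffeomorphism on each half-space.

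For total variation, apply Theorem~\ref{thm:general}(b) with $\Gamma_0$ a compact neighborhood of $\{q_+,q_-\}$ in $\Gamma$. Since $\Pp\{\pi_\e\in\Gamma_0\}\to1$, we may replace $(\tau,X_\e(\tau))$ by $(T_\e,\pi_\e)$. For small $\e$, the $C^1$ convergence implies that $\Psi_\e$ is injective on $\mathcal B_\pm$, and that $\Psi_\e^{-1}\to\Psi^{-1}$ in $C^1$ locally in the interior of $\Psi(\mathcal B_\pm)$. The density of $\Psi_\e(\chi_\e)$ on the event $\{\chi_\e\in\mathcal B_\pm\}$ thus converges pointwise there to that of $\Psi(\chi)$ on $\{\chi\in\mathcal B_\pm\}$. Scheff\'e's lemma and exhaustion of the half-spaces by the sets $\mathcal B_\pm$ finish the proof of (b).

(c) We may assume $F\ge0$. Let $\Gamma_0$ be its support, and define
\[
K_\e^1(t,y)=\beta(y)\det Df(y)\,\e^{-d}e^{-d\lambda t}\,\varphi\big(\e^{-1}e^{-At}f(y)-\xi\big).
\]
With $z=z_t(y)$, the conjugacy gives
\[
e^{-d\lambda t}\det Df(y)=J_t(y)(1+O(\e|z|)),\qquad\e^{-1}e^{-At}f(y)=z+O(\e|z|^2),
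\]
and the norm of the last vector is comparable to $|z|$. Hence \eqref{eq:llt} holds with $K^1_\e$ in place of $K_\e$ when $|\xi|\le R$. So does Corollary~\ref{cor:orbit}, whose proof uses only \eqref{eq:llt}. Given $\xi_\e=\xi$, we conclude that
\begin{equation}\label{eq:linmodel}
\E F(X_\e(\tau))=(1+o(1))\int_\Gamma\int_0^\infty F(y)K^1_\e(t,y)\,dt\,dy,
\end{equation}
uniformly in $|\xi|\le R$.

The map $(s,y)\mapsto e^{-As}f(y)$ is a diffeomorphism of $(0,\infty)\times\Gamma$ onto an open set, and $K_\e^1$ is the density of $\e(\xi+N)$ in these coordinates. Take a continuous probability density $\vartheta$ with compact support in $(0,1)$. Set $H(e^{-As}f(y))=F(y)\vartheta(s)$, and $H=0$ off that open set. Since $\R^{j-1}$ is invariant, $H$ satisfies the assumptions of Lemma~\ref{lem:green}.

The integral $\int_0^\infty H(e^{At}v)\,dt$ equals $F(y)\int_0^s\vartheta$ if $v=e^{-As}f(y)$, and it vanishes for all other $v$. If $s<1$, then $|v|\ge c$. Averaging \eqref{eq:linmodel} over $\xi_\e$ thus gives
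\[
\E F(X_\e(\tau))=(1+o(1))\int_0^\infty\E H(\e e^{At}\chi_\e)\,dt+O(e^{-c/\e^2}).
\]
We apply Lemma~\ref{lem:green}. In the coordinates $Y=e^{-As}f(y)$, $y\in\Gamma\cap\M_j$, Lebesgue measure on $\R^j$ is $e^{-j\lambda s}ds\,\nu_j(dy)$, and $Y^{(j)}=e^{-\lambda s}f^{(j)}(y)$. The exponentials cancel, and \eqref{eq:rare} follows.
\end{proof}

\section{The killed process}\label{sec:killed}

In this section we prove Theorem~\ref{thm:llt}, assuming only (I) and (II). We fix $x_0=\e\xi$ with $|\xi|\le\ell$, and write $\mathcal L=\frac{\e^2}2a_{ij}\partial_i\partial_j+b_i\partial_i$, with summation over repeated indices.

We use the following classical facts for fixed $\e$, with no uniformity in $\e$; see \cite{Aro} and \cite[Chapters VI, VII]{Lie}. The killed density $p_t(y)$ is continuous on $(0,\infty)\times\D$. On each bounded time interval it satisfies
\begin{equation}\label{eq:aronson}
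p_t(y)\le C_\e t^{-d/2}e^{-c_\e|y-x_0|^2/t}.
\end{equation}
It solves $\partial_tp=\mathcal L^*p$, vanishes on $\Gamma$, and belongs to $W^{2,1}_q$ locally in $(0,\infty)\times(\D\cup\Gamma)$ for every $q<\infty$. In particular, $\nabla p$ is continuous up to $\Gamma$, and the maximum principle for strong solutions is available.

Let $F$ be smooth with compact support in $(0,\infty)\times\big(\R^d\setminus(\partial\D\setminus\Gamma)\big)$. It\^o's formula gives $\E F(\tau,X_\e(\tau))=\int_0^\infty\!\int_\D p\,(\partial_t+\mathcal L)F$. Integrating by parts, we identify the exit density:
\begin{equation}\label{eq:flux}
K_\e(t,y)=-\frac{\e^2}{2}\langle a(y)\n(y),\n(y)\rangle\,\partial_\n p_t(y),\qquad t>0,\ y\in\Gamma.
\end{equation}
We first approximate $p_t$ away from the boundary. We then pass to \eqref{eq:flux} through a layer of width $\e^2\ell^3$.

\subsection{The density away from the boundary}

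We use a parametrix with coefficients frozen along the backward orbit of the terminal point, a device taken from Delarue and Menozzi \cite{DM}. Since backward orbits contract, its error will accumulate only at rate $\e$.

Write $\bar s=\min\{s,1\}$. For $y\in\D$, let $y_s=S^{-s}y$ and $B_s=Db(y_s)$, and define
\[
\Sigma_s=\int_0^sDS^{-(s-r)}(y_r)\,a(y_r)\,DS^{-(s-r)}(y_r)^T\,dr.
\]
Then $\dot\Sigma_s=a(y_s)-B_s\Sigma_s-\Sigma_sB_s^T$, and
\begin{equation}\label{eq:cov}
c\bar sI\le\Sigma_s\le C\bar sI.
\end{equation}
The upper bound comes from Lemma~\ref{lem:flow}, and the lower bound from the range $r\in[s-\bar s,s]$. Let $\phi_s$ be the centered Gaussian density with covariance $\Sigma_s$. Our approximation to the transition density, and the weight in which we measure errors, are
\[
g_s(x,y)=\e^{-d}J_s(y)\,\phi_s\Big(\frac{x-y_s}{\e}\Big),\qquad
\Theta_s(y)=\e^{-d}\,\bar s^{-d/2}e^{-\omega s}\exp\Big(-\frac{2|z_s(y)-\xi|}{\sqrt{\bar s}}\Big).
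\]
By \eqref{eq:flow} and \eqref{eq:cov}, $g_s(x_0,y)\le C\Theta_s(y)$. Let $\mathcal R_s(x,y)=(\mathcal L_x-\partial_s)g_s(x,y)$.

\begin{lemma}\label{lem:conv}
For $0<s<t$ and $y\in\D$,
\[
\int_\D\Theta_{t-s}(x)\,|\mathcal R_s(x,y)|\,dx\le C\e\,\bar s^{-1/2}\,\Theta_t(y).
\]
\end{lemma}

\begin{proof}
The equation for $\Sigma_s$ means that $\partial_s\phi_s(v)=\frac12a_{ij}(y_s)\partial_i\partial_j\phi_s+\operatorname{div}(B_sv\,\phi_s)$. Together with $\dot J_s=-J_s\tr B_s$ and $\dot y_s=-b(y_s)$, this gives
\[
\partial_sg_s=\tfrac{\e^2}2a_{ij}(y_s)\partial_{x_i}\partial_{x_j}g_s+\langle b(y_s)+B_s(x-y_s),\nabla_xg_s\rangle.
\]
Put $v=(x-y_s)/\e$. Then $|a(x)-a(y_s)|\le C\e|v|$ and $|b(x)-b(y_s)-B_s(x-y_s)|\le C\e^2|v|^2$. By \eqref{eq:cov},
\begin{align}
|\mathcal R_s(x,y)|&\le C\e^{1-d}J_s(y)\big(|v||D^2\phi_s(v)|+|v|^2|\nabla\phi_s(v)|\big)\notag\\
&\le C\e\bar s^{-1/2}\cdot\e^{-d}\bar s^{-d/2}e^{-\omega s}e^{-c|v|^2/\bar s}.\label{eq:residual}
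\end{align}

Let $r=t-s$ and $\zeta=|z_r(x)-\xi|$. Lemma~\ref{lem:flow} gives $|z_t(y)-\xi|\le\zeta+C|v|$. Since $\bar s\le\bar t$,
\begin{equation}\label{eq:weights}
e^{-2\zeta/\sqrt{\bar t}}\,e^{-c|v|^2/\bar s}\le Ce^{-2|z_t(y)-\xi|/\sqrt{\bar t}}\,e^{-c|v|^2/(2\bar s)}.
\end{equation}
If $\bar r\ge\bar t/4$, then $\bar r^{-d/2}e^{-2\zeta/\sqrt{\bar r}}\le C\bar t^{-d/2}e^{-2\zeta/\sqrt{\bar t}}$. The claim follows from \eqref{eq:residual} and \eqref{eq:weights} by integrating the remaining Gaussian factor.

If $\bar r<\bar t/4$, then $r<1$, $\bar s\ge3\bar t/4$, and $2/\sqrt r\ge2/\sqrt{\bar t}+1/\sqrt r$. By \eqref{eq:residual} and \eqref{eq:weights}, the integral is at most
\[
C\e\bar s^{-1/2}\Theta_t(y)\int_\D\e^{-d}r^{-d/2}e^{-\zeta/\sqrt r}\,dx.
\]
The last integral is bounded, by the substitution $x\mapsto z_r(x)$ and the bound $J_r\ge c$.
\end{proof}

\begin{proposition}\label{prop:param}
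Let $g^\partial_t(y)=\E[g_{t-\tau}(X_\e(\tau),y);\,\tau<t]$. For all $t>0$ and $y\in\D$,
\begin{align}
p_t(y)&\le Ce^{C\e t}\Theta_t(y),\label{eq:upper}\\
|p_t(y)+g_t^\partial(y)-g_t(x_0,y)|&\le C\e(1+t)e^{C\e t}\Theta_t(y).\label{eq:diff}
\end{align}
\end{proposition}

\begin{proof}
Apply It\^o's formula to $g_{t-s}(X_\e(s),y)$ up to time $(t-r)\wedge\tau$, and let $r\downarrow0$. Since $g_r(\cdot,y)$ is an approximate identity, we obtain
\begin{equation}\label{eq:duhamel}
p_t(y)+g_t^\partial(y)=g_t(x_0,y)+\int_0^t\int_\D p_{t-s}(x)\,\mathcal R_s(x,y)\,dx\,ds.
\end{equation}
Let $M(t)=\sup\{p_s(y)/\Theta_s(y):0<s\le t,\ y\in\D\}$. This is finite by \eqref{eq:aronson} and $|y_s-y|\le Cs$, so the integral in \eqref{eq:duhamel} converges absolutely by Lemma~\ref{lem:conv}. Since $g_t^\partial\ge0$, the same lemma gives
\[
M(t)\le C+C\e M(t)+C\e\int_0^tM(s)\,ds.
\]
For small $\e$, Gronwall's inequality yields \eqref{eq:upper}. Inserting it in \eqref{eq:duhamel} gives \eqref{eq:diff}.
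\end{proof}

We now remove the boundary term and replace $\Sigma_t$ by $\Sigma$. Set
\[
L=\ell^3,\qquad G_t(y)=\e^{-d}J_t(y)\,\varphi(z_t(y)-\xi),
\]
so that $K_\e^0=\beta G$ on $\Gamma$.

\begin{lemma}\label{lem:inner}
Let $y\in\D$ lie in a sufficiently small fixed neighborhood of $\Gamma_0$, with $\dist(y,\partial\D)=\e^2L$. If $1\le t\le\ell^2$, then
\[
|p_t(y)-G_t(y)|\le C\e^\kappa\ell\,\Theta_t(y)+C\e^{-2d}e^{-cL}.
\]
\end{lemma}

\begin{proof}
By transversality, $\dist(y_s,\partial\D)$ increases at a rate at least $c$ during a fixed initial time interval. Afterwards, $y_s$ stays in a fixed compact subset of $\D$, by (II). Hence $\dist(y_s,\partial\D)\ge c(\e^2L+\bar s)$ for all $s$. For $x\in\partial\D$, it follows that
\[
g_s(x,y)\le C\e^{-d}\bar s^{-d/2}e^{-c\e^2/\bar s}e^{-cL}\le C\e^{-2d}e^{-cL}.
\]
The same bound then holds for $g^\partial_t(y)$.

Since $A\Sigma+\Sigma A^T=a(0)$, the difference $\Delta_s=\Sigma_s-\Sigma$ satisfies
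\[
\dot\Delta_s=-B_s\Delta_s-\Delta_sB_s^T+O(|y_s|),\qquad\Delta_0=-\Sigma.
\]
Choose $\mu$ and $\Lambda$ with $\kappa\Lambda<2\mu$. By \eqref{eq:flow}, $|y_s|\le C|y_s|^\kappa\le Ce^{\kappa\Lambda(t-s)}|y_t|^\kappa$ for $0\le s\le t$. Using also $|y|\ge c$, we find
\[
|\Delta_t|\le Ce^{-2\mu t}+C\int_0^te^{-2\mu(t-s)}|y_s|\,ds\le C|y_t|^\kappa\le C\e^\kappa\big(\ell+|z_t(y)-\xi|\big).
\]
For $t\ge1$, \eqref{eq:cov} implies $|\phi_t(v)-\varphi(v)|\le C|\Delta_t|e^{-c|v|^2}$. Thus $|g_t(x_0,y)-G_t(y)|\le C\e^\kappa\ell\,\Theta_t(y)$. It remains to apply \eqref{eq:diff} and recall that $\kappa<1$.
\end{proof}

\subsection{The boundary layer}

Near $\Gamma$, the density has the exponential profile familiar from singular perturbation theory, see Levinson \cite{Lev}. We need a local version of this fact with control of the normal derivative. Fix $t_0>0$ and $y_0\in\Gamma_0$, and introduce the variables
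\[
s=\frac{t-t_0}{\e^2},\qquad Y=\frac{y-y_0}{\e^2},\qquad h=\frac{\dist(y,\partial\D)}{\e^2}.
\]
Let $\Q$ be the set of $(t,y)\in(0,\infty)\times\D$ with $-L^2<s\le0$, $|Y|<L^2$ and $h<L$.

\begin{lemma}\label{lem:layer}
Suppose that $p\le M$ on $\Q$. Then $K_\e(t_0,y_0)\le CM$. Suppose also that $t_0\ge1$, and that $|p-G|\le\eta M$ on the face $h=L$ of $\Q$, for some constants $G\in[0,M]$ and $\eta\ge\e$. Then
\[
|K_\e(t_0,y_0)-\beta(y_0)G|\le C\eta M.
\]
\end{lemma}

\begin{proof}
Let
\[
\A=\tfrac12a_{ij}(y)\partial_{Y_i}\partial_{Y_j}+\big(\e^2(\partial_ja_{ij})(y)-b_i(y)\big)\partial_{Y_i}-\partial_s.
\]
The zero order coefficient of $\mathcal L^*$ is bounded, so the forward equation gives $|\A p|\le C\e^2M$ on $\Q$.

Write $\alpha=\langle a\n,\n\rangle(y_0)$, $\beta=\beta(y_0)$ and $\gamma=2\beta/\alpha$. These numbers are bounded above and away from zero on $\Gamma_0$. The distance function is $C^2$ near $\Gamma_0$, so $\nabla_Yh=-\n(y_0)+O(\e^2L^2)$ and $D_Y^2h=O(\e^2)$ on $\Q$. For a function $F$ of one variable, this gives
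\begin{equation}\label{eq:profile}
\A F(h)=\big(\tfrac\alpha2+O(\e^2L^2)\big)F''(h)+\big(\beta+O(\e^2L^2)\big)F'(h).
\end{equation}
Below, $\partial_\n$ denotes the normal derivative in $Y$ at $(s,Y)=(0,0)$. Then \eqref{eq:flux} reads $K_\e(t_0,y_0)=-\frac\alpha2\partial_\n p$.

Let $\Q_1=\Q\cap\{|Y|<1,\ s>-1\}$. By \eqref{eq:profile}, $\A(1-e^{-2\gamma h})\le-c$ on $\Q_1$. For a large constant $C_0$, the function
\[
\psi_1=C_0(1-e^{-2\gamma h})+|Y|^2+s^2
\]
therefore satisfies $\A\psi_1\le-1$ there. It is nonnegative, and it is at least $1$ where $|Y|=1$ or $s=-1$. Suppose that a function $u$ satisfies $|u|+|\A u|\le M'$ on $\Q_1$ and vanishes on $h=0$, and also on $t=0$ if $\Q_1$ reaches that time. The maximum principle gives $|u|\le M'\psi_1$. Since $\psi_1(0,0)=0$, we conclude that
\begin{equation}\label{eq:grad}
|\partial_\n u|\le CM'.
\end{equation}
By \eqref{eq:aronson} we may take $u=p$, and this proves the first claim.

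For the second claim, let $u=p-G(1-e^{-\gamma h})$. Then $|u|\le M$ on $\Q$. By \eqref{eq:profile} and the choice of $\gamma$, $|\A u|\le C\e^2L^2M$. Moreover, $u=0$ on $h=0$, and $|u|\le(\eta+e^{-\gamma L})M\le2\eta M$ on $h=L$.

To handle the remaining faces, put
\[
\psi_2=\sqrt{1+|Y|^2+s^2}-L^2+C_1(L-h).
\]
The square root has bounded first and second derivatives, and $\A h\ge\beta/2$. So $\A\psi_2\le-1$ for a large constant $C_1$. Since $\nabla_Y\psi_2$ is bounded, $\A e^{c_1\psi_2}\le0$ for a small constant $c_1>0$. On the faces $|Y|=L^2$ and $s=-L^2$ we have $\psi_2\ge0$. The maximum principle on $\Q$ now gives
\[
|u|\le M\big(2\eta+C\e^2L^2(L-h)+e^{c_1\psi_2}\big).
\]
On $\Q_1$ we have $\psi_2\le-L^2/2$, so $|u|+|\A u|\le C\eta M$ there. By \eqref{eq:grad},
\[
K_\e(t_0,y_0)=\tfrac\alpha2\gamma G-\tfrac\alpha2\partial_\n u=\beta G+O(\eta M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:llt}]
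The bound \eqref{eq:pupper} follows from \eqref{eq:upper} and \eqref{eq:flow}. To prove \eqref{eq:llt} at $(t_0,y_0)$, put
\[
z=z_{t_0}(y_0),\qquad G=G_{t_0}(y_0),\qquad M=C_2\,e^{\delta t_0/2}\,\e^{-d}J_{t_0}(y_0)\,e^{-2|z-\xi|}.
\]
By Lemma~\ref{lem:flow}, on $\Q$ we have
\begin{equation}\label{eq:osc}
|z_t(y)-z|\le C\e L^2,\qquad|\log J_t(y)-\log J_{t_0}(y_0)|\le C\e^2L^2.
\end{equation}
At points of $\Q$ with $t\le2$, \eqref{eq:flow} gives $|z_t(y)-\xi|\ge c/\e$. Consequently, throughout $\Q$, replacing $\bar t$ by $1$ in the definition of $\Theta_t(y)$ does not decrease it. If $C_2$ is large, it follows from \eqref{eq:upper} and \eqref{eq:osc} that $\Theta$, $p$ and $G$ are all at most $M$ on $\Q$.

Suppose first that $t_0+|z-\xi|>\ell^2$. The first claim of Lemma~\ref{lem:layer} gives $|K_\e-K_\e^0|\le CM$ at $(t_0,y_0)$. This implies \eqref{eq:llt}, because $e^{-\delta t_0/2-|z-\xi|}\le e^{-\delta\ell^2/2}\le\e$.

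Suppose now that $t_0+|z-\xi|\le\ell^2$. Then $t_0>2$ and $M\ge e^{-C\ell^2}$. On the face $h=L$, Lemma~\ref{lem:inner} and \eqref{eq:osc} give
\[
|p-G|\le C(\e^\kappa\ell+\e L^2)M+C\e^{-2d}e^{-c\ell^3}\le C\e^\kappa\ell M.
\]
The second claim of Lemma~\ref{lem:layer} yields $|K_\e-K^0_\e|\le C\e^\kappa\ell M$ at $(t_0,y_0)$. Since $\kappa<\kappa_*$ is arbitrary, the factor $\ell$ can be absorbed, and \eqref{eq:llt} follows.
\end{proof}

\end{document}
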